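\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}

\title[Weyl operators and the Chow group of a Jacobian]
{Weyl operators and the Lie symmetries of the Chow group of a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Polishchuk showed that the polynomial Hamiltonian vector fields on the plane
that vanish at the origin act on the rational Chow group of a Jacobian, and he
used this action to describe the tautological subring. We give a short proof
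of both results. The action is obtained by integrating the Weyl operators of
the Jacobian over the curve. Its restriction to tautological classes is then
read off from Taylor's formula.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $C$ is a smooth projective curve of genus $g\ge 2$ over an
algebraically closed field, $x_0$ is a point of $C$, and $J$ is the Jacobian.
We identify $x\in C$ with the point $\mathcal{O}_C(x-x_0)$ of $J$, so that
$C\subset J$ and $x_0=0$. All Chow groups have rational coefficients.
Let $\theta\in\CH^1(J)$ be the class of a symmetric theta divisor. The Fourier
transform on $\CH(J)$ is
$$S(c)=\pr_{2*}(e^{\ell}\cdot\pr_1^*c),\qquad
\ell=\pr_1^*\theta+\pr_2^*\theta-(\pr_1+\pr_2)^*\theta\in\CH^1(J\times J).$$
The {\it tautological subring} $\TT\subset\CH(J)$ is the smallest
$\Q$-subalgebra that contains $[C]$ and is stable under $S$ and under the
pull-backs $[n]^*$, $n\in\Z$. Its version modulo algebraic equivalence was
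introduced by Beauville in \cite{B3}.

By \cite{B2}, the group $\CH^i(J)$ is the direct sum of the subspaces
$\CH^i_k(J)$ on which every $[n]^*$ acts as $n^{2i-k}$. Write $[C]_k$ for the
component of $[C]$ in $\CH^{g-1}_k(J)$, and put
$$p_n=S([C]_{n-1})\quad (n\ge 1),\qquad
q_n=S(\theta\cdot [C]_n)\quad (n\ge 0).$$
The class $q_0$ is the constant $g$. We give a new proof of the following
two theorems, which are the main results of Polishchuk's paper \cite{P-lie}.

\begin{thm}\label{lie-thm}
There are operators $X_{m,n}$ $(m,n\ge 0,\ m+n\ge 2)$ and $Y_{m,n}$
$(m,n\ge 0)$ on $\CH(J)$ whose commutators are
\begin{align}
[X_{m,n},X_{m',n'}]&=(nm'-mn')X_{m+m'-1,n+n'-1},\label{XX}\\
[X_{m,n},Y_{m',n'}]&=(nm'-mn')Y_{m+m'-1,n+n'-1},\label{XY}\\
[Y_{m,n},Y_{m',n'}]&=0,\label{YY}
\end{align}
where a symbol on the right with indices outside the stated range is zero.
The operators $X_{0,n}$ and $Y_{0,n}$ are the multiplications by
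$n!\,p_{n-1}$ and $n!\,q_n$, respectively, and
\begin{equation}\label{four}
SX_{m,n}S^{-1}=(-1)^nX_{n,m},\qquad SY_{m,n}S^{-1}=(-1)^nY_{n,m}.
\end{equation}
\end{thm}

Let $\N=\{1,2,\ldots\}$. For $I=(i_1,\ldots,i_k)\in\N^k$ we write
$|I|=i_1+\cdots+i_k$, $I!=i_1!\cdots i_k!$ and
$\del_I=\del_{p_{i_1}}\cdots\del_{p_{i_k}}$. The set $\N^0$ consists of the
empty sequence.

\begin{thm}\label{taut-thm}
{\rm (i)} The classes $p_n$ and $q_n$, $n\ge 1$, generate $\TT$ as a
$\Q$-algebra. The ideal of polynomial relations among them is preserved by
$$\DD=\frac12\sum_{i,j\ge1}\binom{i+j}{i}p_{i+j-1}\del_{p_i}\del_{p_j}
+\sum_{i,j\ge 1}\binom{i+j-1}{i}q_{i+j-1}\del_{p_i}\del_{q_j}
-\sum_{i\ge1}q_{i-1}\del_{p_i}.$$

\noindent{\rm (ii)} All the operators of Theorem \ref{lie-thm} map $\TT$ to
itself. Those with $m\ge1$ act on polynomials in the generators by
\begin{align*}
(-1)^mX_{m,n}={}&\sum_{I\in\N^m}\frac{(n+|I|)!}{I!}\,p_{n+|I|-1}\,\del_I\\
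&+m\sum_{I\in\N^{m-1},\ j\ge1}\frac{(n+|I|+j-1)!}{I!\,(j-1)!}\,
 q_{n+|I|+j-1}\,\del_I\del_{q_j}\\
&-m\sum_{I\in\N^{m-1}}\frac{(n+|I|)!}{I!}\,q_{n+|I|-1}\,\del_I,\\
(-1)^mY_{m,n}={}&\sum_{I\in\N^m}\frac{(n+|I|)!}{I!}\,q_{n+|I|}\,\del_I.
\end{align*}
\end{thm}

\begin{rems}
1. The conditions of Theorem \ref{lie-thm} determine the operators. Indeed,
they prescribe $X_{0,n}$, $Y_{0,n}$ and $X_{2,0}=SX_{0,2}S^{-1}$, and repeated
commutators with $X_{2,0}$ give all the others. So our operators are those of
\cite{P-lie}.

\noindent 2. The condition $m+n\ge2$ for the operators $X_{m,n}$ on the
left-hand sides of the above formulas is tacit in \cite{P-lie}. It is needed:
with $X_{1,0}=0$, both \eqref{XY} for the pair $X_{1,0}$, $Y_{0,1}$ and the
formula for $X_{1,0}(q_1)$ would read $0=-g$.
\end{rems}

The proof in \cite{P-lie} starts from K\"unnemann's $\mathfrak{sl}_2$-action
\cite{K} and its integration to $\operatorname{SL}_2$. These are used to
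show that certain twisted Pontryagin products vanish, to identify others with
the multiplications by $p_n$ and $q_n$, and to obtain \eqref{four}. The
commutators are computed from the restriction of $\ell$ to $C\times C$. They
contain extra terms, which are removed by a change of generators.
Theorem \ref{taut-thm} is then deduced using double commutators and induction
on $m$. In \cite[\S2]{P-sym} Polishchuk gave a second construction, valid for
families of curves, in which extra terms again occur. The description of $\DD$
was extended to a larger ring by Moonen \cite{Mo} and was worked out for
families by Yin \cite{Y}. A direct proof that $X_{2,0}$ has order at most two,
and a criterion for Fourier stability based on the $\mathfrak{sl}_2$-action,
can be found in \cite{P-four}.

We keep two ideas from \cite{P-lie} and \cite{P-sym}: the geometry of the
curve enters through $\ell|_{C\times C}$, and the operators are coefficients
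of expressions polynomial in an integer multiplier. The change is that we
combine translation and multiplication by $e^\ell$ in Weyl's symmetric order
(see \cite[Ch.~1]{Fo}). The Fourier transform permutes the resulting
operators, which gives \eqref{four}. Their commutator is a hyperbolic sine of
a multiple of $\ell$, as in the Moyal bracket \cite{Moy} and the sine algebra
of \cite{FFZ}. On the surface $C\times C$ one has $\ell^3=0$, so the sine
equals its linear term, and this gives \eqref{XX}--\eqref{YY} with nothing to
correct. The formulas of Theorem \ref{taut-thm}(ii) come from a single Taylor
expansion. No $\mathfrak{sl}_2$-action is used.

The Heisenberg formalism on an abelian variety is itself well known. Mukai
\cite[(3.1)]{Muk} showed that the Fourier transform exchanges translations
with twists by line bundles of degree zero, and the analogy with the Heisenberg
group is developed in \cite{P-symp}. Lemma \ref{weyl-lem} below is a version
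of this for Chow groups.

\medskip

\noindent{\it Notation}. We write classes on products of smooth projective
varieties as functions of points. Thus $F(a)$ is the pull-back of $F$ under a
morphism $a$, and $\int_y$ is the push-forward along the projection that
forgets the variable $y$. The variables $x,y$ run over $C$, and $u,w,z$ run
over $J$. The standard rules of \cite{Fu} take the following form.
Substitution is a ring homomorphism. The operation $\int_y$ commutes with other
integrations, with substitutions involving only the other variables (base
change), and with multiplication by classes independent of $y$ (projection
formula). Integrating against the class of a graph $\{y=a\}$ means substituting
$y=a$. Finally, $\int_w$ is unchanged by a shift $w\mapsto w+a$, where $a$
depends only on the other variables.

\section{Preliminaries}

Apart from the decomposition of $\CH(J)$ recalled above, we use only the
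following four classical facts.

\smallskip

\noindent (A) {\it Theorem of the cube} (\cite[\S6]{Mum}). For morphisms
$a,b:T\to J$ the class $\ell(a,b)\in\CH^1(T)$ is symmetric and additive in each
argument. Also $\theta(na)=n^2\theta(a)$, so that $\ell(a,a)=-2\theta(a)$.

\smallskip

\noindent (B) {\it Autoduality} (\cite[\S6, Summary 6.11]{Mi}). If
$\Delta\subset C\times C$ is the diagonal, then
$$\ell(x,y)=[\Delta]-[C\times x_0]-[x_0\times C].$$

\noindent (C) {\it Fourier inversion} (\cite{B1}, \cite{B2}; see \cite{DM} for
an arbitrary ground field). One has $S^2=(-1)^g[-1]^*$ and
$S(\CH^i_k(J))=\CH^{g-i+k}_k(J)$.

\smallskip

\noindent (D) {\it Jacobi inversion} (\cite[Thm.~5.1]{Mi}). The sum map
$C^g\to J$ is surjective of degree $g!$.

\smallskip

For a smooth projective variety $T$, the formula
$(SF)(z)=\int_we^{\ell(w,z)}F(w)$ defines $S$ on $\CH(T\times J)$, and $S$ is
invertible there as well. Indeed, $S([0])=1$, so $S(1)=(-1)^g[0]$ by (C), and
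therefore
$$(S^2F)(z)=\int_uF(u)\cdot S(1)(u+z)=(-1)^gF(-z).$$

Consider the following divisor classes on $C\times J$, with coordinates $(x,z)$:
$$\la=\ell(x,z),\qquad \eta=\theta(x),\qquad \xi=[x_0\times J].$$
Since $\xi$ and $\eta$ come from the curve and $\ell(x_0,z)=0$, we have
\begin{equation}\label{nil}
\xi^2=\xi\eta=\eta^2=\xi\la=0.
\end{equation}
Restricting (B) to the diagonal shows that $\theta|_C$ has degree $g$.

\begin{lem}\label{pq-lem}
Set $p_{-1}=p_0=0$. Then for all $n\ge0$
$$\int_x\la^n=n!\,p_{n-1},\qquad \int_x\eta\la^n=n!\,q_n.$$
\end{lem}

\begin{proof}
The projection formula gives $S([C])=\int_xe^\la$ and
$S(\theta\cdot[C])=\int_x\eta e^\la$. By (C), the class $S([C]_k)$ has
codimension $k+1$. Since $\theta\cdot[C]_k\in\CH^g_k(J)$, the class
$S(\theta\cdot[C]_k)$ has codimension $k$. Comparing codimensions, we get the
second formula, and the first one for $n\ge2$. Finally, $\int_x1=0$, and the
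constant $\int_x\la\in\CH^0(J)$ is zero, as one sees by setting $z=0$.
\end{proof}

\section{Commutation relations}\label{com-sec}

Given a smooth projective variety $T$ and morphisms $a,b:T\to J$, define the
{\it Weyl operator} $W(a,b)$ on $\CH(T\times J)$ by
$$(W(a,b)F)(z)=e^{\ell(b,z)-\ell(a,b)/2}\,F(z-a).$$

\begin{lem}\label{weyl-lem}
The Weyl operators satisfy
\begin{align}
W(a,b)\,W(a',b')&=e^{(\ell(a',b)-\ell(a,b'))/2}\,W(a+a',b+b'),\label{WW}\\
S\,W(a,b)&=W(-b,a)\,S.\label{SW}
\end{align}
\end{lem}

\begin{proof}
By (A), both sides of \eqref{WW} send $F$ to the product of $F(z-a-a')$ with
the exponential of
$$\ell(b+b',z)-\tfrac12\ell(a,b)-\ell(a,b')-\tfrac12\ell(a',b').$$
For \eqref{SW}, shift the variable of integration by $a$:
$$(SW(a,b)F)(z)=\int_we^{\ell(w+a,\,z+b)-\ell(a,b)/2}F(w)
=e^{\ell(a,z)+\ell(a,b)/2}\,(SF)(z+b).$$
The last expression is $(W(-b,a)SF)(z)$.
\end{proof}

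Now take $T=C$. For $v=(s,t)\in\Z^2$ write $vx=(sx,tx)$. Since
$\ell(x,x)=-2\eta$, we have
\begin{equation}\label{Wvx}
(W(vx)F)(z)=e^{t\la+st\eta}\,F(z-sx).
\end{equation}
Define operators $X(v)$ and $Y(v)$ on $\CH(J)$ by
$$X(v)F=\int_xW(vx)F,\qquad Y(v)F=\int_x\theta(x)\,W(vx)F.$$
The operator $W(0,sx)$ is the multiplication by $e^{s\la}$. Hence
\eqref{SW} gives
$$W(vx)=e^{t\la+st\eta}\,W(sx,0)=e^{t\la+st\eta}\,S^{-1}e^{s\la}S.$$
This is a polynomial in $s$ and $t$, because $\la$ and $\eta$ are nilpotent.
We can therefore define $X_{m,n}$ and $Y_{m,n}$ by the finite expansions
\begin{equation}\label{def}
X(s,t)=\sum_{m,n\ge0}X_{m,n}\frac{s^mt^n}{m!\,n!},\qquad
Y(s,t)=\sum_{m,n\ge0}Y_{m,n}\frac{s^mt^n}{m!\,n!}.
\end{equation}

\begin{prop}\label{com-prop}
Let $v=(s,t)$, $v'=(s',t')$ and $\omega=ts'-st'$. Then
\begin{align*}
[X(v),X(v')]&=\omega\cdot\bigl(X(v+v')-X(v)-X(v')\bigr),\\
[X(v),Y(v')]&=\omega\cdot\bigl(Y(v+v')-Y(v')\bigr),\\
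[Y(v),Y(v')]&=0.
\end{align*}
\end{prop}

\begin{proof}
Apply \eqref{WW} with $T=C\times C$. Since $\ell(x,y)^3=0$ on this surface,
\begin{align*}
[W(vx),W(v'y)]
&=\bigl(e^{\omega\ell(x,y)/2}-e^{-\omega\ell(x,y)/2}\bigr)\,W(vx+v'y)\\
&=\omega\,\ell(x,y)\,W(vx+v'y).
\end{align*}
To obtain the three commutators, we apply this identity to $F\in\CH(J)$,
multiply by $1$, $\theta(y)$ or $\theta(x)\theta(y)$ respectively, and
integrate over $x$ and $y$. By (B), the integral against $\ell(x,y)$ is the
integral over $\Delta$ minus the integrals over $C\times x_0$ and
$x_0\times C$. On these three curves $W(vx+v'y)F$ restricts to
$$W((v+v')x)F,\qquad W(vx)F,\qquad W(v'y)F.$$
This proves the first formula. The other two follow because $\theta(y)$
restricts to zero on $C\times x_0$, and $\theta(x)\theta(y)$ restricts to zero
on every curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie-thm}]
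Integrating \eqref{SW} over $C$, we get $SX(s,t)S^{-1}=X(-t,s)$ and
$SY(s,t)S^{-1}=Y(-t,s)$. This is \eqref{four}.

Setting $s=0$ in \eqref{Wvx} and using Lemma \ref{pq-lem}, we see that
$X_{0,n}$ and $Y_{0,n}$ are the multiplications by $n!\,p_{n-1}$ and
$n!\,q_n$. In particular $X_{0,0}=X_{0,1}=0$, and then $X_{1,0}=0$ by
\eqref{four}.

Finally, take the coefficients of
$s^mt^n(s')^{m'}(t')^{n'}/(m!\,n!\,m'!\,n'!)$ in Proposition \ref{com-prop}.
In $X(v+v')$ this coefficient is $X_{m+m',n+n'}$. So in $(ts'-st')X(v+v')$ it is
$$(nm'-mn')X_{m+m'-1,n+n'-1},$$
and similarly for $Y$. The terms $\omega X(v')$ and $\omega Y(v')$ are linear
in $v$, so they contribute nothing when $m+n\ge2$. Likewise $\omega X(v)$
contributes nothing when $m'+n'\ge2$. This gives \eqref{XX}--\eqref{YY}.
\end{proof}

\begin{rems}
1. The argument applies unchanged to classes $F$ on $V\times J$, for any
smooth projective $V$. Taking for $F$ the diagonal of $J\times J$, we see that
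Theorem \ref{lie-thm} holds for correspondences, as was noted in \cite{P-lie}.

\noindent 2. The operators from which \cite{P-lie} and \cite{P-sym} start come
from the ordered product $W(sx,0)W(0,tx)=(1+st\eta)W(vx)$. Its integral is
$X(v)+stY(v)$. This explains the correction term $mnY_{m-1,n-1}$ that has to be
subtracted in \cite{P-lie}.
\end{rems}

\section{Proof of Theorem \ref{taut-thm}}

Let $R\subset\CH(J)$ be the $\Q$-subalgebra generated by the classes $p_n$ and
$q_n$. We first prove (ii) with $R$ in place of $\TT$, and then show that
$R=\TT$. The substitution $z\mapsto z-sx$ in \eqref{Wvx} is a ring
homomorphism, so it suffices to compute it on the generators.

\begin{lem}\label{shift-lem}
For $i\ge1$ and $s\in\Z$ the following identities hold on $C\times J$:
\begin{align*}
p_i(z-sx)&=p_i-s\,\frac{\la^i}{i!}-s^2\eta\,\frac{\la^{i-1}}{(i-1)!}
 +s\,\xi\,p_{i-1},\\
q_i(z-sx)&=q_i-s\,\eta\,\frac{\la^{i-1}}{(i-1)!}+s\,\xi\,q_{i-1}.
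\end{align*}
\end{lem}

\begin{proof}
Put $\mu=\ell(y,z)$ and $\delta=\ell(x,y)$, so that
$\ell(y,z-sx)=\mu-s\delta$. For dimension reasons
$\delta^3=\theta(y)\delta^2=0$. Hence Lemma \ref{pq-lem} gives
\begin{align*}
p_i(z-sx)&=\int_y\frac{(\mu-s\delta)^{i+1}}{(i+1)!}
 =p_i-s\int_y\frac{\delta\mu^i}{i!}
 +\frac{s^2}{2}\int_y\frac{\delta^2\mu^{i-1}}{(i-1)!},\\
q_i(z-sx)&=\int_y\theta(y)\frac{(\mu-s\delta)^{i}}{i!}
 =q_i-s\int_y\frac{\delta\,\theta(y)\mu^{i-1}}{(i-1)!}.
\end{align*}
By (B), for a class $c$ on $C\times C\times J$ that vanishes at $y=x_0$ we have
$$\int_y\delta\,c=c|_{y=x}-\xi\int_yc.$$
Apply this to $c=\mu^i$, $c=\delta\mu^{i-1}$ and $c=\theta(y)\mu^{i-1}$. Since
$\delta|_{y=x}=-2\eta$ and $\xi\delta=0$, the three results are
$$\la^i-i!\,\xi\,p_{i-1},\qquad -2\eta\la^{i-1},\qquad
\eta\la^{i-1}-(i-1)!\,\xi\,q_{i-1}.$$
Substituting them above proves the lemma.
\end{proof}

\begin{proof}[Proof of {\rm (ii)} for $R$]
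Set
$$A=\sum_{i\ge1}\frac{\la^i}{i!}\del_{p_i},\qquad
B=\sum_{j\ge1}\frac{\la^{j-1}}{(j-1)!}\del_{q_j},\qquad
N=\sum_{i\ge1}(p_{i-1}\del_{p_i}+q_{i-1}\del_{q_i}).$$
We multiply such expressions as series in commuting symbols $\del_{p_i}$,
$\del_{q_j}$ with coefficients in $\CH(C\times J)$. To apply one of them to a
polynomial $F$ in the variables $p_i,q_i$ ($i\ge1$), we differentiate $F$,
evaluate the derivatives in $\CH(J)$, and then multiply by the coefficients.
A prime denotes the formal derivative of a power series in $\la$.

By Lemma \ref{shift-lem} and Taylor's formula for polynomials, the class
defined by $F$ satisfies
$$F(z-sx)=\exp(-sA-s^2\eta A'-s\eta B+s\xi N)\,F.$$
Put $E=\exp(t\la-sA)$. Then $E'=(t-sA')E$, and $\xi E=\xi$ because
$\xi\la=0$. So \eqref{Wvx} and \eqref{nil} give
\begin{align*}
W(vx)F&=E\cdot\bigl(1+s\eta(t-sA'-B)+s\xi N\bigr)F\\
&=\bigl(E+s\eta(E'-EB)+s\xi N\bigr)F,
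\end{align*}
and hence $\eta\,W(vx)F=\eta EF$. The coefficient of $s^mt^n/(m!\,n!)$ in $E$
is $(-1)^m\la^nA^m$, and the term $s\xi N$ contributes only for $(m,n)=(1,0)$.
Therefore the operators of Theorem \ref{lie-thm} with $m\ge1$ act by
\begin{align*}
(-1)^mX_{m,n}F&=\int_x\bigl(\la^nA^m+m\,\eta\,\la^nA^{m-1}B
 -m\,\eta\,(\la^nA^{m-1})'\bigr)F,\\
(-1)^mY_{m,n}F&=\int_x\eta\,\la^nA^m F.
\end{align*}
Now $\la^nA^k=\sum_{I\in\N^k}\la^{n+|I|}\del_I/I!$. By Lemma \ref{pq-lem},
integration over $x$ replaces $\la^r$, $\eta\la^r$ and $\eta\,(\la^r)'$ by
$r!\,p_{r-1}$, $r!\,q_r$ and $r!\,q_{r-1}$, respectively, for $r\ge1$. This
gives the formulas in (ii), term by term. In particular these operators preserve
$R$. So do those with $m=0$, which are multiplications by elements of $R$.
\end{proof}

\begin{proof}[Proof of {\rm (i)}]
For $(m,n)=(2,0)$ the formula just proved says that $X_{2,0}/2$ sends the class
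of a polynomial $F$ to the class of $\DD F$. Hence $\DD$ preserves the ideal of
relations. It remains to prove that $R=\TT$.

The classes $[C]_k$ are the components of $[C]$ in distinct eigenspaces of
$[2]^*$. So they lie in $\TT$, and then so do the classes $p_n$. Since
$S^{-1}=S^3$ and $X_{0,2}$ is the multiplication by $2p_1$, the ring $\TT$ is
stable under $X_{2,0}=SX_{0,2}S^{-1}$. Thus it contains
$q_n=-\DD(p_{n+1})$, and we get $R\subset\TT$.

Conversely, Lemma \ref{pq-lem} shows that $[n]^*p_i=n^{i+1}p_i$ and
$[n]^*q_i=n^iq_i$, so $R$ is stable under $[n]^*$. It also shows that
$S([C])=\sum_np_n$ lies in $R$. By (D) and (A),
$$g!\,S(1)=\int_{(x_1,\ldots,x_g)\in C^g}e^{\ell(x_1+\cdots+x_g,\,z)}
=S([C])^g\in R.$$
So the subspace $\{c\in R: S(c)\in R\}$ contains $1$. By \eqref{four},
$$SX_{0,n}=(-1)^nX_{n,0}S,\qquad SY_{0,n}=(-1)^nY_{n,0}S,$$
and we know that $X_{n,0}$ and $Y_{n,0}$ preserve $R$. Hence this subspace is
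closed under multiplication by the generators of $R$, so it is all of $R$.
Thus $R$ is stable under $S$, and it contains $[C]=S^3(S([C]))$. By the
definition of $\TT$ we get $\TT\subset R$.
\end{proof}

\end{document}
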